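# A Short Proof of the Precise Asymptotics of Bagged Regularized M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koriyama, Patil, Du, Tan and Bellec found the limiting correlations between two regularized M-estimators fitted on overlapping subsamples of one Gaussian dataset, and hence the risk of a subagged ensemble. We give a short proof of their theorem, including its coordinatewise statements, under a subset of their assumptions. The proof rests on two facts. First, a bounded Lipschitz function of the design nearly satisfies the constraint in Gordon's auxiliary problem, with Gaussian vectors constructed from the design itself. Second, one convexity inequality identifies all nearly optimal points of that problem. We use no derivative formulae, trace asymptotics or state evolution, and we do not assume the known asymptotics of a single estimator.

## 1 Introduction

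Subagging averages estimators fitted on random subsets of a dataset. The squared error of the average depends on the individual errors and on their pairwise inner products. When the sample size and the dimension grow proportionally, Gaussian comparison describes each individual error [TAH18]. The inner products are harder to find. Two estimators share rows of the design, and a separate comparison for each says nothing about their joint law.

Koriyama, Patil, Du, Tan and Bellec [KPD+24] solved this problem for convex losses with Lipschitz derivative and general separable convex regularizers. Their main theorem (Theorem 2 there) allows heavy-tailed signal and noise and does not require strong convexity. Theirs is the only proof we know at this generality. Much of it is spent finding the limits of two traces that arise when the estimator is differentiated with respect to the design.

We prove the same theorem by an argument in which these traces never occur. Table 1 compares the two proofs.

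**Table 1. Ingredients of the two proofs.**

| Task | [KPD+24] | This paper |
|---|---|---|
| Norms of errors and loss gradients | The theorem of [TAH18], adapted to heavy tails and to the dual problem | Consequences of Lemma 5 |
| Joint Gaussian approximation | Derivative formulae [BS22] and a normal approximation theorem [BK24] | Averaging over one block of rows or columns |
| Identifying the proximal parameters | Moment inequalities, then concentration and convergence of two traces | Equality in Cauchy–Schwarz (Lemma 5) |
| Concentration of the correlations | Separate variance bounds | Not needed |
| Uniqueness of the limit | Contraction, with a separate argument for full samples | Strict contraction in all cases |

### 1.1 Summary of results and paper outline

Section 2 gives the assumptions and Section 3 states the results. The supplement contains the full proof, which has three parts.

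(a) **Rigidity of the auxiliary problem.** The excess objective in Gordon's auxiliary problem dominates a sum of four asymptotically nonnegative terms. If all four vanish, the point has the predicted proximal form (Lemma 5).

(b) **Near-minimizers.** By (a) and Gaussian comparison, all near-minimizers of the original objective are close to each other (Lemma 6). We may therefore study one that is Lipschitz in the design.

(c) **Gaussian vectors from the design.** Any two bounded Lipschitz functions of the design are nearly feasible for their auxiliary problems, with Gaussian vectors whose correlations are explicit (Lemma 7). A second application of (a) gives the fixed-point equations for the correlations.

### 1.2 Other related work

The closest works are [KPD+24] and its predecessor [BK24] on unregularized estimators. The limiting equations, their contraction property, and the plan of showing that the empirical correlations are an approximate fixed point all come from these papers. Our proof of Theorem 1 is theirs with one bound sharpened.

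Joint laws of several estimators have also been obtained by approximate message passing under a ridge penalty [LGR+22, CVD+24], and by a conditional Gordon inequality for lasso and ridge regression [CM21]. Both are mentioned in [KPD+24] as possible other routes to their theorem. The recent paper [ZLTL26] treats a single estimator by a cavity interpolation that does not differentiate the penalty.

Several devices below are borrowed. The comparison inequality is due to Gordon [Gor85], and we use its convex form from [TOH15, MM21]. Constrained and Hilbert-space versions of the auxiliary problem appear in [Cel19, Han22, BK23]. Removing rows and columns and adding a small ridge penalty are standard in leave-one-out analysis [EK18]. Averaging out Gaussian variables and bounding the error by the Poincaré inequality underlies [BZ23]. Lipschitz functions of Gaussian disorder are studied as a class in [HS21, HSS26]. The ridge smoothing lemma of [KPD+24] already deduces that two estimators are close from the closeness of their norms. Our uniqueness argument is the classical envelope argument; see [Cox18] for general results on almost sure uniqueness. Our contribution is Lemma 7 and the use of a single rigidity inequality in both (b) and (c).

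### 1.3 Notation

For vectors of any length, we use the **normalized** inner product and norm
$$\langle a,b\rangle=a^\top b/p,\qquad \|a\|=\langle a,a\rangle^{1/2}.$$
The usual Euclidean, Frobenius and operator norms are $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$. For vectors, $a=b+o_p(1)$ means $\|a-b\|\xrightarrow{p}0$. Vectors indexed by a subset of $[n]$ are padded with zeros when needed, and scalar functions act coordinatewise. "With high probability" (w.h.p.) means with probability tending to one. Constants $C$ do not depend on $n$ and may change between lines.

For a proper closed convex $f$, let $\operatorname{prox}_f(x;\tau)$ minimize $f(y)+(x-y)^2/(2\tau)$ over $y$. The derivative of the Moreau envelope is $\operatorname{env}'_f(x;\tau)=(x-\operatorname{prox}_f(x;\tau))/\tau$.

## 2 Setup and assumptions

**Assumption A (Data).** We observe $X\in\mathbb R^{n\times p}$ and $y=X\theta+z$, where $n/p\to\delta\in(0,\infty)$. Here $X,\theta,z$ are independent, with i.i.d. entries of laws $\mathcal N(0,1/p)$, $F_\theta$ and $F_z$, respectively.

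**Assumption B (Subsamples).** The sets $I,\tilde I\subset[n]$ are uniformly distributed with sizes $k,\tilde k$. They are independent of each other and of $(X,\theta,z)$. Moreover $k/n\to c\in(0,1]$ and $\tilde k/n\to\tilde c\in(0,1]$.

Chebyshev's inequality for the hypergeometric law gives $|I\cap\tilde I|/n\xrightarrow{p}c\tilde c$. Given a loss $\ell$ and a regularizer $r$, let
$$\hat\theta_I\in\operatorname*{argmin}_{b\in\mathbb R^p}\ \sum_{i\in I}\ell(y_i-x_i^\top b)+\sum_{j\in[p]}r(b_j).\tag{1}$$
Define $\hat\theta_{\tilde I}$ likewise from $(\tilde I,\tilde\ell,\tilde r)$. Any measurable choice of minimizer is allowed, and any value may be used if none exists.

**Assumption C (Losses and regularizers).** The losses $\ell,\tilde\ell:\mathbb R\to\mathbb R$ are convex, with $L$-Lipschitz derivatives for some $L>0$. The regularizers $r,\tilde r:\mathbb R\to\mathbb R\cup\{+\infty\}$ are proper, closed and convex.

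## 3 Risk characterization

### 3.1 Limiting correlations of errors and residuals

For positive $(\alpha,\beta,\kappa,\nu)$, define
$$U(t,x)=\operatorname{prox}_r\big(t+\tfrac\beta\nu x;\tfrac1\nu\big)-t,\qquad D(t,x)=\operatorname{prox}_\ell(t+\alpha x;\kappa)-t,\qquad \Psi(t,x)=\operatorname{env}_\ell'(t+\alpha x;\kappa).$$
These functions are Lipschitz in $x$, uniformly in $t$. The optimality conditions of the proximal maps are
$$\beta x-\nu U\in\partial r(t+U),\qquad \Psi=\ell'(t+D),\qquad D=\alpha x-\kappa\Psi.\tag{2}$$
Tildes mark the corresponding objects for the second estimator. In this notation, the two systems of [KPD+24] are as follows.

**System 1a (One estimator).** With independent $\Theta\sim F_\theta$, $Z\sim F_z$ and $G,H\sim\mathcal N(0,1)$,
$$\alpha^2=\mathbb E[U(\Theta,H)^2],\qquad \kappa\beta=\mathbb E[H\,U(\Theta,H)],$$
$$\beta^2=c\delta\,\mathbb E[\Psi(Z,G)^2],\qquad \nu\alpha=c\delta\,\mathbb E[G\,\Psi(Z,G)].$$

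**System 1b (Two estimators).** Given positive solutions of System 1a for both estimators, the unknowns $(\eta_G,\eta_H)\in[-1,1]^2$ satisfy $\eta_G=F_r(\eta_H)$ and $\eta_H=F_\ell(\eta_G)$, where
$$F_r(\eta)=\frac{\mathbb E[U(\Theta,H)\tilde U(\Theta,\tilde H)]}{\alpha\tilde\alpha},\qquad F_\ell(\eta)=\frac{c\tilde c\delta\,\mathbb E[\Psi(Z,G)\tilde\Psi(Z,\tilde G)]}{\beta\tilde\beta}.$$
Here $(H,\tilde H)$ and $(G,\tilde G)$ are standard bivariate normal with correlation $\eta$, independent of $(\Theta,Z)$.

**Assumption D (Regularity).** The support of $F_z$ is $\mathbb R$, and System 1a has a solution in $(0,\infty)^4$ for each estimator.

Fix such solutions. Assumptions A–D are all made in [KPD+24]. We do not need the further conditions imposed there, such as the moment bounds on subgradients or the uniqueness of the solution to System 1a.

**Theorem 1 (Solution of System 1b).** *The maps $F_r,F_\ell$ are Lipschitz from $[-1,1]$ to itself, and both compositions are strict contractions. Hence System 1b has a unique solution $(\eta_G,\eta_H)$.*

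The main theorem identifies this solution with the limiting correlations.

**Theorem 2 (Correlations of errors and residuals).** *Under Assumptions A–D, both minimizers exist and are unique w.h.p. Moreover $\|\hat\theta_I-\theta\|\xrightarrow{p}\alpha$, $\|\hat\theta_{\tilde I}-\theta\|\xrightarrow{p}\tilde\alpha$, and*
$$\frac1p(\hat\theta_I-\theta)^\top(\hat\theta_{\tilde I}-\theta)\xrightarrow{p}\eta_G\alpha\tilde\alpha,\qquad \frac1p\sum_{i\in I\cap\tilde I}\ell'(y_i-x_i^\top\hat\theta_I)\,\tilde\ell'(y_i-x_i^\top\hat\theta_{\tilde I})\xrightarrow{p}\eta_H\beta\tilde\beta.\tag{3}$$
*For each $j\in[p]$ and $i\in[n]$, there are standard bivariate normal pairs $(H_j,\tilde H_j)$ and $(G_i,\tilde G_i)$ with correlations $\eta_H$ and $\eta_G$, each independent of $(\theta,z,I,\tilde I)$, such that*
$$\max_{j\in[p]}\mathbb E\left[1\wedge\left\|\begin{pmatrix}(\hat\theta_I)_j-\operatorname{prox}_r(\theta_j+\frac\beta\nu H_j;\frac1\nu)\\ (\hat\theta_{\tilde I})_j-\operatorname{prox}_{\tilde r}(\theta_j+\frac{\tilde\beta}{\tilde\nu}\tilde H_j;\frac1{\tilde\nu})\end{pmatrix}\right\|_2^2\right]\to0,\tag{4}$$
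$$\max_{i\in[n]}\mathbb E\left[\mathbf 1_{\{i\in I\cap\tilde I\}}\wedge\left\|\begin{pmatrix}y_i-x_i^\top\hat\theta_I-\operatorname{prox}_\ell(z_i+\alpha G_i;\kappa)\\ y_i-x_i^\top\hat\theta_{\tilde I}-\operatorname{prox}_{\tilde\ell}(z_i+\tilde\alpha\tilde G_i;\tilde\kappa)\end{pmatrix}\right\|_2^2\right]\to0.\tag{5}$$

The idea of the proof is as follows. Write $u=b-\theta$ and $d=-X_Iu$. Gordon's method replaces this linear relation by the constraint
$$\big\|\,\|u\|g_I-d\,\big\|\le\langle h,u\rangle,$$
where $g,h$ are Gaussian vectors unrelated to $X$. We show that when $u$ is Lipschitz in $X$, the actual pair $(u,-X_Iu)$ nearly satisfies this constraint for suitable $g,h$ built from $X$. The construction can be made for both estimators at once, so it retains their dependence.

### 3.2 Ensemble risk

Expanding the square and applying Theorem 2 to each pair gives the risk formula of [KPD+24].

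**Corollary 3 (Risk of the ensemble).** *Fix $M$ estimators $\hat\theta_1,\dots,\hat\theta_M$ of the form (1), each pair of which satisfies Assumptions A–D. Let $\alpha_a$ and $\eta_G(a,b)$ be the corresponding solutions of Systems 1a and 1b. Then*
$$\frac1p\Big\|\frac1M\sum_{a=1}^M\hat\theta_a-\theta\Big\|_2^2\xrightarrow{p}\frac1{M^2}\sum_a\alpha_a^2+\frac1{M^2}\sum_{a\ne b}\eta_G(a,b)\,\alpha_a\alpha_b .$$

## 4 Extensions and open directions

Lemma 7 does not involve an objective function, so it applies to any bounded procedure that is Lipschitz in the design. Separability enters through the law of large numbers in Lemma 4. A version of that lemma for nonseparable functions would be a natural step toward the anisotropic conjecture of [KPD+24]. That paper also proves limits for degrees of freedom and constructs a risk estimator. These are separate results, which we neither use nor reprove.

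---

# Supplement

Section A states the general results that we cite. Section B proves Theorems 1 and 2.

## A Standard tools

**(T1) Gaussian comparison** [MM21, Corollary G.1]. Let $W\in\mathbb R^{k\times p}$, $g\in\mathbb R^k$ and $h\in\mathbb R^p$ have independent standard normal entries. Let $\mathcal K\subset\mathbb R^p\times\mathbb R^q$ and $\mathcal V\subset\mathbb R^k$ be nonempty and compact, and let $Q$ be continuous on $\mathcal K\times\mathcal V$. Put
$$\mathsf P=\min_{(u,d)\in\mathcal K}\max_{v\in\mathcal V}\{v^\top Wu+Q(u,d,v)\},$$
$$\mathsf A=\min_{(u,d)\in\mathcal K}\max_{v\in\mathcal V}\{\|u\|_2\,g^\top v+\|v\|_2\,h^\top u+Q(u,d,v)\}.$$
Then $\mathbb P(\mathsf P\le t)\le2\mathbb P(\mathsf A\le t)$ for all $t$. If both sets are convex and $Q$ is convex in $(u,d)$ and concave in $v$, then also $\mathbb P(\mathsf P\ge t)\le2\mathbb P(\mathsf A\ge t)$.

**(T2) Poincaré inequality.** Let $f$ be a real $K$-Lipschitz function of a standard Gaussian vector. Partition the coordinates into sets $S$, and let $\mathbb E_S$ integrate out those in $S$. Applying the Gaussian Poincaré inequality in each set gives
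$$\sum_S\mathbb E(f-\mathbb E_Sf)^2\le\mathbb E\|\nabla f\|_2^2\le K^2.$$

**(T3) Operator norm** [DS01, Theorem II.13]. An $a\times b$ standard Gaussian matrix has operator norm larger than $\sqrt a+\sqrt b+t$ with probability at most $e^{-t^2/2}$, for $t\ge0$.

**(T4) Matrix square roots** [AY81]. For real matrices $A,A'$ of the same size,
$$\|(A^\top A)^{1/2}-(A'^\top A')^{1/2}\|_F\le\sqrt2\,\|A-A'\|_F.$$

**(T5) Gaussian integration by parts** (see [Pri58]). Let $f,\tilde f$ be Lipschitz and let $(G,\tilde G)$ be standard bivariate normal with correlation $\eta$. Then $\mathbb E[Gf(G)]=\mathbb E f'(G)$. The map $\eta\mapsto\mathbb E[f(G)\tilde f(\tilde G)]$ is continuous on $[-1,1]$, with derivative $\mathbb E[f'(G)\tilde f'(\tilde G)]$ in the interior.

**(T6) Smooth convex functions** [Nes04, Theorem 2.1.5]. If $\ell$ is convex and $\ell'$ is $L$-Lipschitz, then
$$\ell(b)\ge\ell(a)+\ell'(a)(b-a)+\tfrac1{2L}(\ell'(b)-\ell'(a))^2.$$

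## B Proofs for results in Section 3

### B.1 Proof of Theorem 1

Cauchy–Schwarz and System 1a give $|F_r|\le1$ and $|F_\ell|\le\sqrt{c\tilde c}$.

Proximal maps on $\mathbb R$ are nondecreasing and 1-Lipschitz, so $0\le\partial_xU\le\beta/\nu$. The identity $\operatorname{env}'_\ell(a+\kappa\ell'(a);\kappa)=\ell'(a)$ gives $0\le\partial_x\Psi\le\alpha L/(1+\kappa L)$. By (T5) and System 1a, $\mathbb E\,\partial_xU=\kappa\beta$ and $c\delta\,\mathbb E\,\partial_x\Psi=\nu\alpha$. The same facts hold with tildes.

Apply (T5) conditionally on $\Theta$ or $Z$. Bounding one factor by its supremum and averaging the other gives
$$0\le F_r'\le\frac{\kappa\beta\tilde\beta}{\alpha\tilde\alpha\tilde\nu},\qquad 0\le F_\ell'\le\frac{c\,\alpha\tilde\alpha\tilde\nu}{\beta\tilde\beta}\cdot\frac{L}{1+\kappa L}.$$
The product of these bounds is $c\kappa L/(1+\kappa L)$, which is less than one even when $c=1$. Banach's fixed-point theorem completes the proof. ∎

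### B.2 Proof of Theorem 2

Let $\mathcal F=\sigma(\theta,z,I,\tilde I)$ and $\Lambda=2+\sqrt\delta$. Let $\bar X$ be the Frobenius projection of $X$ onto the convex set of matrices with operator norm at most $\Lambda$. The map $X\mapsto\bar X$ is 1-Lipschitz, and $\bar X=X$ w.h.p. by (T3).

For $u\in\mathbb R^p$ and $d\in\mathbb R^I$, define the closed convex function
$$\mathcal L(u,d)=\frac1p\sum_{i\in I}\big[\ell(z_i+d_i)-\ell(z_i+D(z_i,0))\big]+\frac1p\sum_{j\in[p]}\big[r(\theta_j+u_j)-r(\theta_j+U(\theta_j,0))\big].$$
The subtracted terms are finite and only serve to center the objective when the tails are heavy. Problem (1) amounts to minimizing $\Phi(u)=\mathcal L(u,-X_Iu)$ over $u=b-\theta$. Everything proved for the first estimator also holds for the second.

#### B.2.1 A law of large numbers

Call a random matrix $N$ with two columns and $n$ or $p$ rows *block Gaussian* if its rows split into $o(p)$ deterministic blocks such that each block, taken alone, has i.i.d. $\mathcal N(0,1)$ entries and is independent of $\mathcal F$. Different blocks may be dependent.

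A *Gaussian field* is a vector $Ne$, where $e\in\mathbb R^2$ is any random unit vector, possibly dependent on everything else. The *correlation* of two fields $Ne$ and $N\tilde e$ is the random number $e^\top\tilde e$.

**Lemma 4.** *Let $J\in\{I,\tilde I,I\cap\tilde I\}$. Suppose that a measurable $f:\mathbb R\times\mathbb R^2\to\mathbb R$ satisfies $\mathbb E|f(Z,0)|<\infty$ and*
$$|f(t,x)-f(t,x')|\le\big(b(t)+C\|x\|_2+C\|x'\|_2\big)\|x-x'\|_2,\qquad \mathbb E\,b(Z)<\infty.$$
*Let $\bar f(\eta)=\mathbb Ef(Z,G,\tilde G)$, where $(G,\tilde G)$ is as in System 1b. If $g,\tilde g\in\mathbb R^n$ are Gaussian fields with correlation $\hat\eta$, then*
$$\frac1{|J|}\sum_{i\in J}f(z_i,g_i,\tilde g_i)=\bar f(\hat\eta)+o_p(1).$$
*The same holds for fields in $\mathbb R^p$, with $([p],\theta,\Theta)$ in place of $(J,z,Z)$.*

*Proof.* First take $e,\tilde e$ deterministic and condition on $J$. Within a block $B$, the summands are i.i.d. and integrable. By the $L^1$ law of large numbers, for each $\epsilon>0$ their centered sum has $L^1$ norm at most $\epsilon|B\cap J|+C_\epsilon$. There are $o(p)$ blocks and $|J|/p$ has a positive limit, so summing over blocks proves the claim in this case.

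As a function of $(e,\tilde e)$, the average is Lipschitz with constant at most
$$\frac C{|J|}\sum_{i\in J}\big(b(z_i)+\|N_i\|_2\big)\|N_i\|_2,$$
where $N_i$ is the $i$th row of $N$. This constant has bounded expectation, so $\bar f(e^\top\tilde e)$ is also Lipschitz. A finite net now makes the convergence uniform in $(e,\tilde e)$, which covers random choices. ∎

Given Gaussian fields $g\in\mathbb R^n$ and $h\in\mathbb R^p$, put
$$u^\circ=U(\theta,h),\qquad \psi^\circ=\Psi(z_I,g_I),\qquad d^\circ=D(z_I,g_I)=\alpha g_I-\kappa\psi^\circ.$$
Lemma 4 and System 1a give the following limits in probability:
$$\begin{gathered}\|u^\circ\|\to\alpha,\qquad\langle h,u^\circ\rangle\to\kappa\beta,\qquad\|\psi^\circ\|\to\beta,\qquad\langle g_I,\psi^\circ\rangle\to\nu\alpha,\\ \|h\|\to1,\qquad\|g_I\|\to\sqrt{c\delta},\qquad\mathcal L(u^\circ,d^\circ)\to V,\\ \|\ell'(z_I+sd^\circ)-\psi^\circ\|\to\Delta(s)\quad\text{for each }s\in\mathbb R.\end{gathered}\tag{6}$$
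Here $V$ is a finite constant that does not depend on the fields, and
$$\Delta(s)^2=c\delta\,\mathbb E\big[\big(\ell'(Z+sD(Z,G))-\ell'(Z+D(Z,G))\big)^2\big].$$

To check the hypotheses of Lemma 4, note that $U(\Theta,0)$, $\Psi(Z,0)$ and $D(Z,0)$ are square integrable, by System 1a and Lipschitz continuity. Thus every summand in (6), apart from those of $\mathcal L$, is a product of two functions that are uniformly Lipschitz in $x$ and square integrable at $x=0$. The same is true of $U\tilde U$ and $\Psi\tilde\Psi$. The summands of $\mathcal L$ vanish at $x=0$. Their increments satisfy the required bound by convexity, since (2) supplies the subgradients $\Psi$ and $\beta x-\nu U$ at both endpoints.

We will also use
$$\Delta(s)=0\quad\Longrightarrow\quad s=1.\tag{7}$$
Indeed, $(Z,G)$ has full support, and $D(t,\cdot)$ takes each real value $a$, at $x=(a+\kappa\ell'(t+a))/\alpha$. By continuity, $\Delta(s)=0$ therefore implies $\ell'(t+sa)=\ell'(t+a)$ for all $t,a$. If $s\ne1$, then $\ell'$ is constant, contradicting $c\delta\,\mathbb E[G\Psi]=\nu\alpha>0$.

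#### B.2.2 Rigidity of the auxiliary problem

Define
$$\mathcal K(\epsilon)=\{(u,d):\|u\|\le2\alpha,\ \|d\|\le2\alpha\Lambda,\ \mathcal L(u,d)\le V+\epsilon\},$$
$$\mathcal A(\epsilon)=\big\{(u,d):\big\|\,\|u\|g_I-d\,\big\|\le\langle h,u\rangle+\epsilon\big\}.$$
The set $\mathcal K(\epsilon)$ is compact, convex and determined by $\mathcal F$.

**Lemma 5.** *For any Gaussian fields $g,h$ and any $\epsilon_n\to0$, with $\sup\emptyset=0$,*
$$\sup_{(u,d)\in\mathcal K(\epsilon_n)\cap\mathcal A(\epsilon_n)}\big(\|u-u^\circ\|+\|d-d^\circ\|\big)\xrightarrow{p}0.$$

*Proof.* By passing to subsequences, we may assume that (6) holds almost surely for all rational $s$. It then holds for all $s$, by Lipschitz continuity in $s$. Fix such a realization, and take any points $(u,d)$ of the intersection along a subsequence. Passing to a further subsequence, assume $\|u\|\to s\alpha$ for some $s\in[0,2]$. Put $w=\|u\|g_I-d$.

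By (2) and (T6),
$$\mathcal L(u,d)-\mathcal L(u^\circ,d^\circ)\ge\tfrac1{2L}\|\ell'(z_I+d)-\psi^\circ\|^2+\langle\psi^\circ,d-d^\circ\rangle+\langle\beta h-\nu u^\circ,u-u^\circ\rangle.$$
The left side is at most $o(1)$. Since $d-d^\circ=(\|u\|-\alpha)g_I-w+\kappa\psi^\circ$, the limits (6) give
$$\langle\psi^\circ,d-d^\circ\rangle=\nu\alpha\|u\|-\langle\psi^\circ,w\rangle-\nu\alpha^2+\kappa\beta^2+o(1),$$
$$\langle\beta h-\nu u^\circ,u-u^\circ\rangle=\beta\langle h,u\rangle-\nu\langle u^\circ,u\rangle+\nu\alpha^2-\kappa\beta^2+o(1).$$
The constants cancel, leaving
$$\begin{aligned}o(1)\ge{}&\nu\big(\alpha\|u\|-\langle u^\circ,u\rangle\big)+\beta\big(\langle h,u\rangle-\|w\|\big)\\&+\big(\beta\|w\|-\langle\psi^\circ,w\rangle\big)+\tfrac1{2L}\|\ell'(z_I+d)-\psi^\circ\|^2.\end{aligned}\tag{8}$$
Each term is at least $-o(1)$: the first and third by Cauchy–Schwarz, and the second by the definition of $\mathcal A(\epsilon_n)$. Hence all four tend to zero.

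The first term gives $\langle u^\circ,u\rangle\to s\alpha^2$, so $\|u-su^\circ\|\to0$. The second then gives $\|w\|\to s\kappa\beta$. The third gives $\langle\psi^\circ,w\rangle\to s\kappa\beta^2$, so $\|w-s\kappa\psi^\circ\|\to0$ and hence $\|d-sd^\circ\|\to0$. The fourth now gives $\Delta(s)=0$, and $s=1$ by (7). ∎

#### B.2.3 All near-minimizers are close

Let $\mathcal B=\{u:\|u\|\le2\alpha\}$ and $\mathcal S(\epsilon)=\{u\in\mathbb R^p:\Phi(u)\le V+\epsilon\}$.

**Lemma 6.** *There is a sequence $\epsilon_n\to0$ such that $\mathcal S(\epsilon_n)$ meets $\mathcal B$ w.h.p. For every such sequence, $\mathcal S(\epsilon_n)\subset\mathcal B$ w.h.p., and the $\|\cdot\|$-diameter of $\mathcal S(\epsilon_n)$ is $o_p(1)$.*

*Proof.* Take independent standard Gaussian vectors $g,h$, independent of $\mathcal F$. They are Gaussian fields with one block. Let $\mathcal X=\{(u,d):d=-X_Iu\}$. For a compact set $\mathcal K$ determined by $\mathcal F$, we claim that
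$$\mathbb P(\mathcal K\cap\mathcal X\ne\emptyset)\le2\,\mathbb P(\mathcal K\cap\mathcal A(0)\ne\emptyset),\tag{9}$$
and, if $\mathcal K$ is convex,
$$\mathbb P(\mathcal K\cap\mathcal X=\emptyset)\le2\,\mathbb P(\mathcal K\cap\mathcal A(0)=\emptyset).\tag{10}$$

Condition on $\mathcal F$; we may assume that $\mathcal K$ is nonempty. Apply (T1) with $W=\sqrt pX_I$, $Q=\sqrt p\,v^\top d$ and the vectors $-g_I,-h$. If $\mathcal V$ is the Euclidean unit sphere, then
$$\mathsf P=p\min_{\mathcal K}\|X_Iu+d\|,\qquad \mathsf A=p\min_{\mathcal K}\Big(\big\|\,\|u\|g_I-d\,\big\|-\langle h,u\rangle\Big).$$
Taking $t=0$ gives (9). If $\mathcal V$ is the unit ball, then $\mathsf P$ is unchanged and $\mathsf A$ is replaced by its positive part. Letting $t\downarrow0$ in the second inequality of (T1) gives (10).

*Existence.* Put $d^\dagger=\|u^\circ\|g_I-\langle h,u^\circ\rangle\psi^\circ/\|\psi^\circ\|$. By (6), $(u^\circ,d^\dagger)\in\mathcal A(0)$ w.h.p. and $d^\dagger=d^\circ+o_p(1)$. Therefore
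$$|\mathcal L(u^\circ,d^\dagger)-\mathcal L(u^\circ,d^\circ)|\le\|\psi^\circ\|\,\|d^\dagger-d^\circ\|+\tfrac L2\|d^\dagger-d^\circ\|^2=o_p(1).$$
Also $\|d^\dagger\|\le\alpha(\sqrt\delta+1)+o_p(1)$, because $\kappa\beta=\mathbb E[HU]\le\alpha$. Thus, for each fixed $\epsilon>0$, this point lies in $\mathcal K(\epsilon)$ w.h.p. By (10), $\mathcal S(\epsilon)$ meets $\mathcal B$ w.h.p. The same then holds for some $\epsilon_n\to0$.

*Diameter.* Fix any such sequence and $t\in(0,\alpha)$. By Lemma 5, the compact set
$$\mathcal K(\epsilon_n)\cap\big\{(u,d):\big|\|u\|-\alpha\big|\ge t\big\}$$
misses $\mathcal A(0)$ w.h.p. By (9), it also misses $\mathcal X$ w.h.p. Since $\|X\|_{\rm op}\le\Lambda$ w.h.p., every $u\in\mathcal S(\epsilon_n)\cap\mathcal B$ then satisfies $|\|u\|-\alpha|<t$.

The convex set $\mathcal S(\epsilon_n)$ thus meets $\mathcal B$ and avoids its boundary, so it lies in $\mathcal B$. For any two of its points,
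$$\|u-u'\|^2=2\|u\|^2+2\|u'\|^2-4\big\|\tfrac{u+u'}2\big\|^2\le4(\alpha+t)^2-4(\alpha-t)^2=16\alpha t.$$
Since $t$ is arbitrary, the lemma follows. ∎

In particular, w.h.p. $\Phi$ has a nonempty compact sublevel set and attains its minimum.

#### B.2.4 Gaussian fields constructed from the design

Call a vector $u\in\mathbb R^p$ *stable* if it is a measurable function of $(\theta,z,I,\tilde I,X)$ and, for all values of the other arguments and all $X,X'$,
$$\|u(X)\|\le C,\qquad\|u(X)-u(X')\|\le K\|X-X'\|_F,\qquad K=C\log p.$$
The second condition says that $u$ is a $K$-Lipschitz function of the standard Gaussian matrix $W=\sqrt pX$ in the usual Euclidean norms.

**Lemma 7.** *Let $u,\tilde u$ be stable. There are vectors $w\in\mathbb R^I$, $\tilde w\in\mathbb R^{\tilde I}$ and Gaussian fields $g,\tilde g\in\mathbb R^n$, $h,\tilde h\in\mathbb R^p$ such that*
$$-X_Iu=\|u\|g_I-w+o_p(1),\qquad\|w\|^2=\|w\|\langle h,u\rangle+o_p(1),\tag{11}$$
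*and likewise with tildes.*

*Moreover $(g,\tilde g)=(Ne,N\tilde e)$, where $\|u\|e$ and $\|\tilde u\|\tilde e$ are the columns of the positive semidefinite square root of the $\langle\cdot,\cdot\rangle$-Gram matrix of $(u,\tilde u)$. The pair $(h,\tilde h)$ is related in the same way to $(w,\tilde w)$. In particular, the correlations $\hat\eta_G$ of $(g,\tilde g)$ and $\hat\eta_H$ of $(h,\tilde h)$ satisfy*
$$\langle u,\tilde u\rangle=\|u\|\|\tilde u\|\,\hat\eta_G,\qquad\langle w,\tilde w\rangle=\|w\|\|\tilde w\|\,\hat\eta_H.\tag{12}$$

*Proof.* Let $m=\lceil p^{1/8}\rceil$. Split the rows into $m$ blocks $B$ and the columns into $m$ blocks $S$, each of size at most $Cp/m$. Let $\mathbb E_B$ integrate out the rows of $X$ in $B$, and let $\mathbb E_S$ integrate out the columns in $S$.

*Step 1: Averaging over a block.* With $\bar x_i^\top$ the $i$th row of $\bar X$, define blockwise
$$\hat g_B=-X_{B,:}\,\mathbb E_Bu,\qquad w_i=\mathbf 1_{\{i\in I\}}\,\bar x_i^\top(u-\mathbb E_Bu)\quad(i\in B),\qquad \hat h_S=X_{:,S}^\top\,\mathbb E_Sw.$$
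Make the same definitions for $(\tilde u,\tilde I)$. When $\bar X=X$, we have exactly $-X_Iu=\hat g_I-w$.

Stability and $\|\bar X\|_{\rm op}\le\Lambda$ give $\|w_B\|_2\le C\sqrt p$ and
$$|w_i(W)-w_i(W')|\le(C+2\Lambda K)\|W-W'\|_F.$$
Applying (T2), conditionally on $\mathcal F$, to each coordinate of $u$ and $w$ yields
$$\sum_B\mathbb E\|u-\mathbb E_Bu\|^2\le K^2,\qquad\sum_S\mathbb E\|w-\mathbb E_Sw\|^2\le CK^2.\tag{13}$$

*Step 2: A bilinear identity.* When $\bar X=X$, the definitions give
$$w^\top w=\sum_{B,S}w_B^\top X_{B,S}(u-\mathbb E_Bu)_S,\qquad \hat h^\top u=\sum_{B,S}(\mathbb E_Sw)_B^\top X_{B,S}\,u_S.$$
Subtracting,
$$w^\top w-\hat h^\top u=\sum_{B,S}(w-\mathbb E_Sw)_B^\top X_{B,S}(u-\mathbb E_Bu)_S-\sum_{B,S}(\mathbb E_Sw)_B^\top X_{B,S}(\mathbb E_Bu)_S.\tag{14}$$
By (T3) and a union bound, $\max_{B,S}\|X_{B,S}\|_{\rm op}\le C/\sqrt m$ w.h.p. By Cauchy–Schwarz and (13), the first sum in (14) is then at most, in absolute value,
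$$\frac{Cp}{\sqrt m}\Big(\sum_S\|w-\mathbb E_Sw\|^2\Big)^{1/2}\Big(\sum_B\|u-\mathbb E_Bu\|^2\Big)^{1/2}=O_p\Big(\frac{pK^2}{\sqrt m}\Big)=o_p(p).$$

In the second sum, neither $\mathbb E_Sw$ nor $\mathbb E_Bu$ depends on $X_{B,S}$. Given $\mathcal F$ and the other entries of $X$, the $(B,S)$ term is therefore centered Gaussian, with standard deviation
$$\|(\mathbb E_Sw)_B\|_2\,\|(\mathbb E_Bu)_S\|_2/\sqrt p\le C\sqrt p.$$
So the second sum has $L^1$ norm at most $Cm^2\sqrt p=o(p)$. We conclude that
$$\|w\|^2=\langle\hat h,u\rangle+o_p(1).\tag{15}$$

*Step 3: Normalizing the fields.* Let $A=(u,\tilde u)/\sqrt p\in\mathbb R^{p\times2}$ and $R=(A^\top A)^{1/2}$. The columns of $R$ have Euclidean norms $\|u\|$ and $\|\tilde u\|$. Hence $R=(\|u\|e,\|\tilde u\|\tilde e)$ for some unit vectors $e,\tilde e$.

Take a polar decomposition $\mathbb E_BA=O_BR_B$. Here $R_B=((\mathbb E_BA)^\top\mathbb E_BA)^{1/2}$, and $O_B$ has orthonormal columns and is a measurable function of $\mathbb E_BA$. Since $O_B$ does not depend on the rows in $B$, the matrix
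$$N_B=-W_{B,:}\,O_B$$
is standard Gaussian and independent of $\mathcal F$. Stacking these blocks gives a block Gaussian matrix $N$. Set $g=Ne$ and $\tilde g=N\tilde e$.

The columns of $N_BR_B$ are $\hat g_B$ and its counterpart for $\tilde u$. By (T3), $\max_B\|N_B\|_{\rm op}^2\le Cp/m$ w.h.p. On this event, (T4) and (13) give
$$\frac1p\sum_B\|N_B(R_B-R)\|_F^2\le\frac Cm\sum_B\|\mathbb E_BA-A\|_F^2=O_p(K^2/m)=o_p(1).$$
Thus $\hat g=\|u\|g+o_p(1)$, and likewise with tildes.

Repeat this construction with $(w,\tilde w)$, $W^\top$ and the column blocks in place of $(u,\tilde u)$, $-W$ and the row blocks. It gives fields $h,\tilde h$ with $\hat h=\|w\|h+o_p(1)$, and likewise with tildes. Substituting into $-X_Iu=\hat g_I-w$ and (15) proves (11). ∎

#### B.2.5 Proof of the correlation limits

*A stable near-minimizer.* Let $\mu=1/\log p$ and define
$$u=\operatorname*{argmin}_{v\in\mathcal B}\ \Big\{\mathcal L(v,-\bar X_Iv)+\frac\mu2\|v\|^2\Big\}.$$
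We use this definition on the event $\Omega\in\mathcal F$ where the objective is finite somewhere on $\mathcal B$ and $\|\ell'(z_I)\|\le C_0$. Elsewhere we set $u=0$. For large $C_0$, the event $\Omega$ holds w.h.p. This follows from Lemma 6 and the bound $|\ell'(Z)|\le(1+\kappa L)|\Psi(Z,0)|$, whose right side is square integrable.

The gradient of the loss term with respect to $\langle\cdot,\cdot\rangle$ is $-\bar X_I^\top\ell'(z_I-\bar X_Iv)$. For $v\in\mathcal B$, replacing $X$ by $X'$ changes it by at most $(C_0+4\alpha\Lambda L)\|X-X'\|_F$ in the norm $\|\cdot\|$. The subdifferential of the constrained objective is $\mu$-strongly monotone, so
$$\mu\|u(X)-u(X')\|\le(C_0+4\alpha\Lambda L)\|X-X'\|_F.$$
Hence $u$ is stable.

With $\epsilon_n$ from Lemma 6, w.h.p. $\Phi(u)\le V+\epsilon_n+2\mu\alpha^2$. Apply that lemma to the sequence $\epsilon_n+2\mu\alpha^2$. It shows that the true error $\hat u=\hat\theta_I-\theta$ satisfies
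$$\hat u=u+o_p(1).\tag{16}$$

*Proximal form.* Define $\tilde u$ in the same way and apply Lemma 7 to $(u,\tilde u)$. Choose $\sigma\in\{-1,1\}$ with $\langle\sigma h,u\rangle\ge0$. The vector $\sigma h$ is also a Gaussian field. By (11),
$$\big(\|w\|-\langle\sigma h,u\rangle\big)_+^2\le\big|\,\|w\|^2-\|w\|\langle h,u\rangle\,\big|=o_p(1).$$
Therefore, for some $\epsilon_n'\to0$, the point $(u,-X_Iu)$ lies w.h.p. in $\mathcal K(\epsilon_n')\cap\mathcal A(\epsilon_n')$, where $\mathcal A$ is formed from $(g,\sigma h)$. Lemma 5 gives
$$u=U(\theta,\sigma h)+o_p(1),\qquad -X_Iu=d^\circ+o_p(1).$$
In particular $\|u\|\xrightarrow{p}\alpha$, and the first relation in (11) becomes
$$w=\kappa\psi^\circ+o_p(1).\tag{17}$$
Thus $\|w\|\xrightarrow{p}\kappa\beta>0$, and the second relation in (11) forces $\sigma=1$ w.h.p. Using (16), $\|X\|_{\rm op}=O_p(1)$ and the Lipschitz continuity of $\ell'$, we obtain
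$$\hat u=u^\circ+o_p(1),\qquad-X_I\hat u=d^\circ+o_p(1),\qquad\ell'(z_I-X_I\hat u)=\psi^\circ+o_p(1).\tag{18}$$
The same relations hold for the second estimator. The limits of the error norms follow from (6).

*The fixed point.* By Lemma 4,
$$\langle u^\circ,\tilde u^\circ\rangle=\alpha\tilde\alpha F_r(\hat\eta_H)+o_p(1),\qquad\langle\psi^\circ,\tilde\psi^\circ\rangle=\beta\tilde\beta F_\ell(\hat\eta_G)+o_p(1).$$
By (12) and (16)–(18), these two inner products also equal $\alpha\tilde\alpha\hat\eta_G+o_p(1)$ and $\beta\tilde\beta\hat\eta_H+o_p(1)$. Hence
$$\hat\eta_G=F_r(\hat\eta_H)+o_p(1),\qquad\hat\eta_H=F_\ell(\hat\eta_G)+o_p(1).$$
Theorem 1 gives $|\hat\eta_G-\eta_G|\le\gamma|\hat\eta_G-\eta_G|+o_p(1)$ for some $\gamma<1$. Therefore $(\hat\eta_G,\hat\eta_H)\xrightarrow{p}(\eta_G,\eta_H)$, and (18) proves (3).

#### B.2.6 Uniqueness and the coordinatewise statements

*Uniqueness.* Condition on $\mathcal F$, on the event $\Omega$, and write $\Phi_X$ to show the dependence on the design. The function $\phi(X)=\min_{v\in\mathcal B}\Phi_X(v)$ is locally Lipschitz. By Rademacher's theorem, it is almost surely differentiable at $X$.

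By Lemma 6, w.h.p. all minimizers of $\Phi_X$ lie in $\mathcal B$. Let $v$ be one of them and put $\psi(v)=\ell'(z_I-X_Iv)$. The differentiable function $X'\mapsto\Phi_{X'}(v)$ lies above $\phi$ and touches it at $X$. Hence
$$\nabla_{X_I}\phi(X)=-\psi(v)v^\top/p.$$
If $v'$ is another minimizer, then (T6) and the optimality condition at $v$ give
$$0=\Phi_X(v')-\Phi_X(v)\ge\tfrac1{2L}\|\psi(v')-\psi(v)\|^2.$$
So $\psi(v')=\psi(v)$ and $\psi(v)(v-v')^\top=0$. By (18), this common vector $\psi(v)$ is nonzero w.h.p., and then $v=v'$. Thus the event $\mathcal E$ that both minimizers exist and are unique has probability tending to one.

*Exactly Gaussian pairs.* The Gram matrices of $(u,\tilde u)$ and $(w,\tilde w)$ converge in probability to deterministic matrices with positive diagonals. The unit vectors defining the four fields in Lemma 7 therefore have deterministic limits. Replace them by these limits. Each field changes by $o_p(1)$, so (18) still holds. Now each pair $(g_i,\tilde g_i)$ or $(h_j,\tilde h_j)$ is exactly standard bivariate normal, has correlation $\eta_G$ or $\eta_H$ respectively, and is independent of $\mathcal F$.

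*From averages to maxima.* Let $\xi_j$ be the squared error in (4), computed with the pair $(h_j,\tilde h_j)$. By (18) and bounded convergence,
$$\frac1p\sum_j\mathbb E[1\wedge\xi_j]\le\mathbb E\Big[1\wedge\frac1p\sum_j\xi_j\Big]\to0.$$
Choose a deterministic index $j_0=j_0(n)$ with $\mathbb E[1\wedge\xi_{j_0}]\to0$.

For any $j$, swap columns $j$ and $j_0$ of $X$, and the same two entries of $\theta$. Define $(H_j,\tilde H_j)$ as the pair $(h_{j_0},\tilde h_{j_0})$ computed from the swapped data. The swap preserves the law of the data, the $\sigma$-field $\mathcal F$ and the event $\mathcal E$. On $\mathcal E$, it swaps the corresponding coordinates of both estimators. The new pair therefore has the required law and independence, and the $j$th expectation in (4) is at most
$$\mathbb E[1\wedge\xi_{j_0}]+\mathbb P(\mathcal E^c).$$
This bound does not depend on $j$ and tends to zero, which proves (4).

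Finally, the second relation in (18) shows that the average over $i\in[n]$ of the expectations in (5), computed with $(g_i,\tilde g_i)$, tends to zero. Choose $i_0$ whose expectation is at most this average. For each $i$, swap rows $i$ and $i_0$ of $(X,z)$, together with these two labels in $I$ and $\tilde I$, and define $(G_i,\tilde G_i)$ as $(g_{i_0},\tilde g_{i_0})$ computed from the swapped data. The $i$th expectation in (5) is then at most the average plus $\mathbb P(\mathcal E^c)$. This proves (5) and completes the proof of Theorem 2. ∎
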